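\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbf{E}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Dinf}{\mathbb{D}^{\infty}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\essinf}{ess\,inf}

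\title{Regularity of laws via splitting and decoupling --\\ A short proof for quadratic forms in independent random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Herry, Malicet and Poly proved that a quadratic form in independent copies of a smooth, mildly non-degenerate Gaussian functional has a regular density, provided its matrix is far from having low rank and has small influences. We give a short and self-contained proof.

One integration by parts shows that each variable is a mixture of sums of two independent uniform variables. The Cauchy--Schwarz inequality then bounds the characteristic function of the form by a negative moment of a determinant, and the arithmetic--geometric mean inequality bounds this moment. The resulting Fourier decay is that of the Gaussian case. The argument does not need the diagonal to vanish, and the version of the theorem for sequences turns out to hold with no condition on the influences.
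\end{abstract}

\section*{Introduction}

\subsection*{Main contributions}

Let $(X_i)$ be independent copies of a centred random variable $X$ with unit variance. To a symmetric Hilbert--Schmidt operator $\A=(a_{ij})$ on $\ell^2(\mathbb N)$, with eigenvalues $(\lambda_i)$, we attach the quadratic form
\[
Q_\A:=\sum_{i,j}a_{ij}\,(X_iX_j-1_{i=j}),
\]
which is $\sum_{i\ne j}a_{ij}X_iX_j$ when the diagonal vanishes. The \emph{spectral remainders} and the \emph{influence} of $\A$ are
\[
\R_k(\A):=\sum_{i_1<\dots<i_k}\lambda_{i_1}^2\cdots\lambda_{i_k}^2,
\qquad
\tau(\A):=\sup_i\sum_j a_{ij}^2 .
\]
Herry, Malicet and Poly \cite{HMPa} study the law of $Q_\A$ when $X$ is a smooth variable on the Wiener space whose carr\'e du champ has a negative moment:
\begin{equation}\label{H}\tag{H}
X\in\Dinf,\qquad \E\bigl[\Gamma(X,X)^{-\theta}\bigr]<\infty\quad\text{for some }\theta\in(0,1].
\end{equation}
Since $\theta$ can always be lowered, asking $\theta\le1$ costs nothing. A bound $\mathbf P[\Gamma(X,X)\le\varepsilon]\le C\varepsilon^{\theta'}$ gives the moment in \eqref{H} for every $\theta<\theta'$. We reprove their main theorem in the following form.

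\begin{theoremintro}[{Theorem \ref{th:regularity}(i)}]\label{th:A}
Assume \eqref{H}, and let $q\ge0$ and $k\ge4q+3$ be integers. There is a constant $C$, depending only on $X$ and $k$, with the following property. If $\delta>0$ and
\[
\tr\A^2=1,\qquad \R_k(\A)>\delta,\qquad \tau(\A)<\theta\delta/10,
\]
then $Q_\A$ has a density $f\in\mathscr W^{q,1}\cap\mathscr C^q$, and $\|f\|_{\mathscr W^{q,1}}+\|f\|_{\mathscr C^q}\le C\delta^{-1/4}$.
\end{theoremintro}

The theorem of \cite[\S2.3]{HMPa} is the case of a vanishing diagonal and $k=128q+18$, with an unspecified threshold on $\tau(\A)$ and a bound $C\delta^{-\eta_q}$ for some $\eta_q>1/4$. As $\delta<1$, it is contained in Theorem \ref{th:A}. (If the sum defining $\R_k$ is taken over ordered tuples, replace $\delta$ by $\delta/k!$.)

The introduction of \cite{HMPa} states the result for sequences of operators, without normalizing the trace. We obtain this version too, and two of its hypotheses, the vanishing diagonal and $\tau(\A^{(n)})\to0$, are no longer needed.

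\begin{theoremintro}[{Theorem \ref{th:regularity}(ii)}]\label{th:B}
Assume \eqref{H}. Let $(\A^{(n)})$ be symmetric Hilbert--Schmidt operators with $\liminf_n\R_k(\A^{(n)})>0$ for every $k$. Then, for every $q$, there is $N_q$ such that $Q_{\A^{(n)}}$ has a density $f_n\in\mathscr C^q$ for $n\ge N_q$, and $\sup_{n\ge N_q}\|f_n\|_{\mathscr C^q}<\infty$.
\end{theoremintro}

\begin{corollary*}
In the setting of Theorem \ref{th:B}, suppose that $Q_{\A^{(n)}}$ converges in law. Then the limit has a smooth density $f$, and $f_n^{(q)}\to f^{(q)}$ uniformly, for every $q$.
\end{corollary*}

\begin{proof}
The characteristic functions converge pointwise. By Theorem \ref{th:fourier}(i) below, for large $n$ they are bounded by $\min(1,K_q|t|^{-q-2})$. Apply dominated convergence in the inversion formula.
\end{proof}

\subsection*{Motivations and related works}

\subsubsection*{The approach through Malliavin calculus}
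The only earlier proof that we know is the original one, which builds on the study of Wiener chaoses in \cite{HMPb}. It integrates by parts to high order, first for $Q_\A$ and then for a Gaussian derivative of $Q_\A$, and controls the resulting weights by hypercontractivity. This leaves a negative moment of a sum of squared minors of a randomly rescaled copy of $\A$. That moment is estimated with the invariance principle of \cite{MOO}, the inequality of Carbery and Wright \cite{CW}, an induction on the degree, and a repeated random partition of the minors.

We keep two ideas from \cite{HMPa}: squared minors are the right quantities to look at, and a Laplace transform can be read as a Fourier transform by adding a Gaussian vector. We use none of its lemmas and none of the tools just listed.

\subsubsection*{The approach through characteristic functions}
Reducing a quadratic phase to a bilinear one by Cauchy--Schwarz is Weyl's differencing, known in probability as G\"otze's symmetrization inequality \cite{Gotze,BG}. Extracting a regular component from each variable is the splitting method, used for convergence of polynomials in total variation in \cite{NP15,BC}.

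Closest to our splitting is a lemma of Bobkov, Chistyakov and G\"otze \cite[Lem.~4.3]{BCG}, which writes a density of bounded variation as a mixture of uniform laws. Kosov \cite{Kosov} uses it to obtain the dimension-free Fourier decay $|t|^{-1/d}$ for polynomials of degree $d$ in independent variables with such densities. For $d=2$ this rate cannot be improved without information on the spectrum, and it is too slow to give a bounded density.

\subsection*{Outline of the proof}

\subsubsection*{Splitting each variable}
We write $X=Z+H(U+U')$ in law, where $U$, $U'$ and $(Z,H)$ are independent, $U$ and $U'$ are uniform, and the scale $H>0$ has a negative moment (Lemmas \ref{lem:ibp} and \ref{lem:split}). The Wiener space plays no further role.

\subsubsection*{Decoupling}
Given the $(Z_i,H_i)$, the part of $Q_\A$ that couples the $U_i$ with the $U'_j$ is a bilinear form whose matrix is a rescaling of the whole of $\A$. No partition of the indices is needed, which is why the diagonal causes no trouble. Cauchy--Schwarz removes all the other terms and leaves a Gaussian integral, that is, a determinant (Lemma \ref{lem:decoupling}).

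\subsubsection*{From a sum of minors to a product}
The arithmetic--geometric mean inequality bounds this determinant from below by $t^{2k}\R_k(\A)\prod_iT_i^{p_i}$, with independent $T_i$ and $\sum_i p_i=k$ (Lemma \ref{lem:det}). Negative moments of a product factorize. When the influence is small, so are the $p_i$, and a negative moment of $T_i$ of tiny order is enough. This step replaces all the small ball estimates of \cite{HMPa}. Its pairing of the Cauchy--Binet formula with the inequality of means is borrowed from the proof of the Ball--Barthe determinant inequality \cite{Barthe}.

\section{Reminders and notations}

\subsection{Linear algebra}

Let $\N(I,J)$ denote the submatrix of $\N$ with rows in $I$ and columns in $J$. By the Cauchy--Binet formula, for a real Hilbert--Schmidt matrix $\N$, the sum $\sum_{|I|=|J|=k}\det\N(I,J)^2$ is the $k$-th elementary symmetric function of the eigenvalues of $\N^T\N$. In particular,
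\begin{equation}\label{eq:CB}
\R_k(\A)=\sum_{|I|=|J|=k}\det\A(I,J)^2,
\qquad
\det(\Id+\N^T\N)\ge\sum_{|I|=|J|=k}\det\N(I,J)^2 .
\end{equation}
We set $\R_0:=1$. Note that $\R_k(\A)\le(\tr\A^2)^k$.

\begin{lemma}\label{lem:det}
Let $k\ge1$, and let $\A$ be a symmetric $n\times n$ matrix with $\R_k(\A)>0$. There are numbers $p_1,\dots,p_n\ge0$ with
\[
\sum_ip_i=k,\qquad p_i\le\min\Bigl(1,\ \frac{\tau(\A)\,\R_{k-1}(\A)}{\R_k(\A)}\Bigr),
\]
such that, for all non-zero reals $d_i,d_i'$, the matrix $\N=\diag(d_i)\,\A\,\diag(d_i')$ satisfies
\[
\det(\Id+\N^T\N)\ge\R_k(\A)\prod_i|d_id_i'|^{2p_i}.
\]
\end{lemma}

\begin{proof}
The weights $w_{IJ}:=\det\A(I,J)^2/\R_k(\A)$, for $|I|=|J|=k$, sum to $1$ and are symmetric in $I$ and $J$. Let $p_i:=\sum_{I\ni i}\sum_Jw_{IJ}$, so that $p_i\le1$ and $\sum_ip_i=k$. By \eqref{eq:CB} and the weighted arithmetic--geometric mean inequality,
\[
\frac{\det(\Id+\N^T\N)}{\R_k(\A)}
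\ge\sum_{I,J}w_{IJ}\prod_{i\in I}d_i^2\prod_{j\in J}d_j'^{\,2}
\ge\prod_{I,J}\Bigl(\prod_{i\in I}d_i^2\prod_{j\in J}d_j'^{\,2}\Bigr)^{w_{IJ}}
=\prod_i|d_id_i'|^{2p_i}.
\]
By Cauchy--Binet again, $V(I):=\sum_{|J|=|I|}\det\A(I,J)^2$ is the squared volume of the parallelepiped spanned by the rows of $\A$ indexed by $I$. Each row has squared length at most $\tau(\A)$, so $V(I)\le\tau(\A)V(I\setminus\{i\})$ for $i\in I$. Summing over the sets $I\ni i$ of size $k$ gives $p_i\R_k(\A)\le\tau(\A)\R_{k-1}(\A)$.
\end{proof}

\subsection{Sobolev regularity and Fourier decay}

We write $\|f\|_{\mathscr C^q}:=\max_{j\le q}\|f^{(j)}\|_\infty$. The norm $\|f\|_{\mathscr W^{q,1}}$ may be read either as $\|(1-\partial^2)^{q/2}f\|_1$ or as $\sum_{j\le q}\|f^{(j)}\|_1$; the following standard lemma covers both. We denote by $\TV(g)$ the total variation of a function $g\colon\mathbb R\to\mathbb R$.

\begin{lemma}\label{lem:inversion}
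Let $K\ge1$, and let $F$ be a random variable whose characteristic function satisfies $|\varphi(t)|\le K|t|^{-r}$ for $|t|\ge1$.
\begin{enumerate}
\item[(i)] If $r>q+1$, then $F$ has a density $f\in\mathscr C^q$, and $\|f\|_{\mathscr C^q}\le C_{r}K$.
\item[(ii)] If $r>2q+1$ and $\E[F^2]\le K$, then also $\|f\|_{\mathscr W^{q,1}}\le C_{r}K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Fourier inversion. In (ii), $|\varphi'|$ and $|\varphi''|$ are bounded by $K$. For $t\ge1$, Taylor's formula with step $h=t^{-r/2}$ gives
\[
|\varphi'(t)|\le\frac{|\varphi(t+h)|+|\varphi(t)|}{h}+\frac{Kh}{2}\le3Kt^{-r/2},
\]
and $|\varphi'|$ is even. Let $m(t)$ be $(1+t^2)^{q/2}$, or $(-\ii t)^j$ with $j\le q$. Since $r/2-q>1/2$, both $m\varphi$ and $(m\varphi)'$ have $L^2$ norm at most $C_rK$. By Cauchy--Schwarz and Plancherel, the inverse Fourier transform $u$ of $m\varphi$ satisfies $\|u\|_1\le\sqrt\pi\,\|(1+x^2)^{1/2}u\|_2\le C_r'K$.
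\end{proof}

\subsection{The Wiener space}

We only need the basic rules of Malliavin calculus \cite{BH}. Let $\Gamma$ be the carr\'e du champ and $\mathsf L$ the Ornstein--Uhlenbeck generator. The algebra $\Dinf$ lies in every $L^p$ with $p<\infty$. It is stable under $\Gamma$, under $\mathsf L$, and under composition with smooth functions $\psi$ whose derivatives are bounded. For $F,R,X\in\Dinf$,
\begin{equation}\label{eq:rules}
\Gamma(\psi(F),X)=\psi'(F)\,\Gamma(F,X),\qquad
\E[R\,\Gamma(F,X)]=-\E\bigl[F\,(R\,\mathsf LX+\Gamma(R,X))\bigr].
\end{equation}

\section{Regularity of the law of a quadratic form}

We work under the following condition, which involves only the law of $X$.

\begin{assumption}\label{ass}
The variable $X$ is centred, with unit variance, a finite fourth moment and a density $\varrho$. There are $\alpha\in(0,1]$ and $C_1$ such that, for every $h\in(0,1]$, some function $g$ satisfies
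\[
0\le g\le\varrho\ \text{ a.e.},\qquad \int(\varrho-g)+h\TV(g)\le C_1h^\alpha .
\]
\end{assumption}

The variables $X_iX_j-1_{i=j}$, $i\le j$, are orthogonal. Hence $Q_\A$ is well defined as the $L^2$ limit of the $Q_{\A_n}$, where $\A_n$ is the upper left $n\times n$ corner of $\A$, and
\begin{equation}\label{eq:variance}
\E[Q_\A^2]\le\max\bigl(2,\E[X^4]\bigr)\tr\A^2 .
\end{equation}

\subsection{Splitting the variables}

The regularization $\Gamma/(\Gamma+\varepsilon)$ used in the next proof is classical; see for instance \cite{NP13}.

\begin{lemma}\label{lem:ibp}
A centred variable with unit variance that satisfies \eqref{H} satisfies Assumption \ref{ass} with $\alpha=\theta/4$.
\end{lemma}

\begin{proof}
Write $S:=\Gamma(X,X)$. For $\varepsilon\in(0,1]$, define the measure $\mu_\varepsilon(B):=\E[1_B(X)\,S/(S+\varepsilon)]$. It lies below the law of $X$, and the missing mass is
\[
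\E\Bigl[\frac{\varepsilon}{S+\varepsilon}\Bigr]\le\varepsilon^\theta\,\E[S^{-\theta}].
\]
For $\psi\in\mathscr C_c^\infty$, apply \eqref{eq:rules} with $F=\psi(X)$ and $R=(S+\varepsilon)^{-1}$:
\[
\Bigl|\int\psi'\,\mathrm d\mu_\varepsilon\Bigr|
=\Bigl|\E\Bigl[\psi(X)\Bigl(\frac{\mathsf LX}{S+\varepsilon}-\frac{\Gamma(S,X)}{(S+\varepsilon)^2}\Bigr)\Bigr]\Bigr|
\le C\varepsilon^{-2}\|\psi\|_\infty .
\]
So $\mu_\varepsilon$ has a density $g_\varepsilon$ with $\TV(g_\varepsilon)\le C\varepsilon^{-2}$. Letting $\varepsilon\to0$ shows that $X$ has a density. Finally, take $g=g_\varepsilon$ with $\varepsilon=h^{1/4}$.
\end{proof}

\begin{lemma}\label{lem:split}
Under Assumption \ref{ass}, $X$ has the law of $Z+H(U+U')$, where $U$, $U'$ and $(Z,H)$ are independent, $U$ and $U'$ are uniform on $[-\frac12,\frac12]$, $H>0$, and $\E[H^{-a}]<\infty$ for $0<a<\alpha$.
\end{lemma}

\begin{proof}
The density of $U+U'$ is the hat function $\Lambda(x):=(1-|x|)_+$. We fill the region under $\varrho$ with narrower and narrower hats. For an integer $m\ge0$ and $h=2^{-m}$, let $\varrho_m$ be the function that interpolates linearly between the values
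\[
\varrho_m(z):=\essinf_{[z-h,\,z+h]}\varrho,\qquad z\in h\mathbb Z .
\]
On a cell $[z,z+h]$, both endpoint values of $\varrho_m$ are at most $\essinf_{[z,z+h]}\varrho=\varrho_{m+1}(z+h/2)$. Therefore $\varrho_m\le\varrho$ a.e., and $\varrho_m\le\varrho_{m+1}$ at the midpoints of the cells. Also $\varrho_m\le\varrho_{m+1}$ on $h\mathbb Z$, since the windows shrink. By linear interpolation, $\varrho_m\le\varrho_{m+1}$ everywhere. With $\varrho_{-1}:=0$, each increment is thus a non-negative combination of hats:
\[
\varrho_m-\varrho_{m-1}=\sum_{z\in h\mathbb Z}w_{m,z}\,\frac1h\Lambda\Bigl(\frac{\cdot-z}{h}\Bigr),
\qquad w_{m,z}:=h\,(\varrho_m-\varrho_{m-1})(z)\ge0 .
\]
Let $g$ be given by Assumption \ref{ass} at scale $h$. For $y\in[z,z+h]$, the value $\varrho_m(z)$ is at least $g(y)$ minus the variation of $g$ on $[z-h,z+h]$. Integrating in $y$ and summing over $z$,
\[
\int\varrho_m=h\sum_{z\in h\mathbb Z}\varrho_m(z)\ge\int g-2h\TV(g)\ge1-2C_12^{-m\alpha}.
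\]
Hence $\varrho_m$ increases to $\varrho$ a.e., and $\sum_{m,z}w_{m,z}=1$. Let $(Z,H)$ equal $(z,2^{-m})$ with probability $w_{m,z}$. Then $Z+H(U+U')$ has density $\varrho$, and $\mathbf P[H<2^{-m}]=1-\int\varrho_m\le2C_12^{-m\alpha}$, which gives the moments.
\end{proof}

\subsection{Decoupling}

From now on, $U,\widetilde U,U'$ are uniform on the cube $[-\frac12,\frac12]^n$, and $G$ is a standard Gaussian vector in $\mathbb R^n$. We also take $\Xi=\diag(\xi_i)$ and $\Xi'=\diag(\xi_i')$, where the $\xi_i$ and $\xi_i'$ have law $\mathcal N(0,\frac1{12})$. All these variables are independent.

\begin{lemma}\label{lem:decoupling}
Let $\M$ be a real $n\times n$ matrix and $\N:=\Xi\M\Xi'$. For all measurable $a,b\colon\mathbb R^n\to\mathbb R$,
\[
\Bigl|\E\,\e^{\ii(a(U)+b(U')+\langle U,\M U'\rangle)}\Bigr|^2\le\E\det(\Id+\N^T\N)^{-1/2}.
\]
\end{lemma}

\begin{proof}
We have $(\sin x/x)^2\le(1+x^2/3)^{-1}$. Indeed, for $x^2\ge3/2$ this follows from $\sin^2x\le1$, and for $|x|\le\pi$ Euler's product gives $(\sin x/x)^2\le\e^{-x^2/3}$. So the real function $\chi(v):=\E\,\e^{\ii\langle U,v\rangle}$ satisfies
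\begin{equation}\label{eq:domination}
|\chi(v)|\le\prod_j\bigl(1+v_j^2/12\bigr)^{-1/2}=\E\,\e^{-|\Xi v|^2/2}=\E\,\e^{\ii\langle v,\Xi'G\rangle},\qquad v\in\mathbb R^n .
\end{equation}
By Cauchy--Schwarz in $U'$, the left-hand side of the lemma is at most
\begin{align*}
\E\Bigl|\E\bigl[\e^{\ii(a(U)+\langle U,\M U'\rangle)}\bigm|U'\bigr]\Bigr|^2
&=\E\,\e^{\ii(a(U)-a(\widetilde U))}\e^{\ii\langle U-\widetilde U,\M U'\rangle}\\
&\le\E\,\bigl|\chi\bigl(\M^T(U-\widetilde U)\bigr)\bigr| &&\text{integrating in }U'\\
&\le\E\,\e^{\ii\langle U-\widetilde U,\M\Xi'G\rangle} &&\text{by \eqref{eq:domination}}\\
&=\E\,\chi(\M\Xi'G)^2 &&\text{integrating in }U,\widetilde U\\
&\le\E\,\e^{-|\Xi\M\Xi'G|^2/2} &&\text{by }\chi^2\le|\chi|\text{ and \eqref{eq:domination}.}
\end{align*}
Integrating in $G$ turns the last line into $\E\det(\Id+\N^T\N)^{-1/2}$.
\end{proof}

\subsection{Fourier decay and regularity}

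\begin{theorem}\label{th:fourier}
Under Assumption \ref{ass}, let $\beta:=\alpha/5$. There is $C_0$, depending only on the law of $X$, such that, for every $k\ge1$ and every symmetric Hilbert--Schmidt operator $\A$ with $\R_k(\A)>0$, the bound
\begin{equation}\label{eq:fourier}
\bigl|\E\,\e^{\ii tQ_\A}\bigr|\le\Bigl(\frac{C_0^k}{t^{2k}\,\R_k(\A)}\Bigr)^{s/2},\qquad t\ne0,
\end{equation}
holds
\begin{enumerate}
\item[(i)] with $s=\beta$, in all cases;
\item[(ii)] with $s=1/2$, if $\tau(\A)\R_{k-1}(\A)<2\beta\,\R_k(\A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $Q_{\A_n}\to Q_\A$ in $L^2$ and $\tau(\A_n)\le\tau(\A)$, while $\R_j(\A_n)$ increases to $\R_j(\A)$ by \eqref{eq:CB}. The hypotheses therefore hold for $\A_n$ when $n$ is large, and the conclusion passes to the limit. So we may assume that $\A$ is an $n\times n$ matrix.

By Lemma \ref{lem:split}, we may take $X_i=Z_i+H_i(U_i+U_i')$, where the pairs $(Z_i,H_i)$ are independent copies of $(Z,H)$, independent of $U,U',\Xi,\Xi'$. Conditionally on these pairs,
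\[
tQ_\A=a(U)+b(U')+\langle U,\M U'\rangle,\qquad\M:=2t\,\diag(H_i)\,\A\,\diag(H_i),
\]
for some functions $a$ and $b$. Apply Jensen's inequality and Lemma \ref{lem:decoupling}. Since the determinant is at least $1$ and $s\le1/2$, we obtain
\[
\bigl|\E\,\e^{\ii tQ_\A}\bigr|^2\le\E\det(\Id+\N^T\N)^{-s},\qquad\N=\diag(2t\xi_iH_i)\,\A\,\diag(\xi_i'H_i).
\]
The variables $T_i:=(2\xi_i\xi_i'H_i^2)^2$ are independent and identically distributed, and $C_0:=\E[T_1^{-\beta}]^{1/\beta}$ is finite because $2\beta<1$ and $4\beta<\alpha$. Lemma \ref{lem:det} gives
\[
\det(\Id+\N^T\N)\ge t^{2k}\,\R_k(\A)\prod_iT_i^{p_i}.
\]
In both cases (i) and (ii), the bound on $p_i$ in that lemma yields $sp_i\le\beta$. Hence $\E[T_i^{-sp_i}]\le C_0^{sp_i}$ by Jensen's inequality. As $\sum_ip_i=k$,
\[
\bigl|\E\,\e^{\ii tQ_\A}\bigr|^2\le\bigl(t^{2k}\R_k(\A)\bigr)^{-s}\prod_i\E\bigl[T_i^{-sp_i}\bigr]\le\bigl(t^{2k}\R_k(\A)\bigr)^{-s}C_0^{sk}.\qedhere
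\]
\end{proof}

\begin{remark}
If $X$ is Gaussian and $\A$ has rank $k$, then $|\E\,\e^{\ii tQ_\A}|=\prod_j(1+4t^2\lambda_j^2)^{-1/4}$ is equivalent to $|2t|^{-k/2}\R_k(\A)^{-1/4}$ as $t\to\infty$. The exponent in (ii) is thus optimal.
\end{remark}

By Lemma \ref{lem:ibp}, the next statement contains Theorems \ref{th:A} and \ref{th:B}, since $2\alpha/5=\theta/10$ for $\alpha=\theta/4$.

\begin{theorem}\label{th:regularity}
Suppose that Assumption \ref{ass} holds, and let $q\ge0$ be an integer.
\begin{enumerate}
\item[(i)] Let $k\ge4q+3$. If $\tr\A^2=1$, $\R_k(\A)>\delta>0$ and $\tau(\A)<2\alpha\delta/5$, then $Q_\A$ has a density $f$ with $\|f\|_{\mathscr W^{q,1}}+\|f\|_{\mathscr C^q}\le C\delta^{-1/4}$, where $C$ depends only on $k$ and the law of $X$.
\item[(ii)] Let $k>5(q+1)/\alpha$. If $\liminf_n\R_k(\A^{(n)})>0$, then, for $n$ large enough, the $Q_{\A^{(n)}}$ have densities that are bounded in $\mathscr C^q$ uniformly in $n$.
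\end{enumerate}
\end{theorem}

\begin{proof}
(i) Since $\R_{k-1}(\A)\le1$, Theorem \ref{th:fourier}(ii) applies and gives $|\E\,\e^{\ii tQ_\A}|\le C_0^{k/4}\delta^{-1/4}|t|^{-k/2}$. In view of \eqref{eq:variance} and $\delta<1$, Lemma \ref{lem:inversion} applies with $r=k/2>2q+1$ and $K=C\delta^{-1/4}$.

(ii) For large $n$, Theorem \ref{th:fourier}(i) bounds the characteristic function of $Q_{\A^{(n)}}$ by $K|t|^{-\beta k}$, with $K$ independent of $n$. As $\beta k>q+1$, Lemma \ref{lem:inversion}(i) concludes.
\end{proof}

\section{Examples and applications}

\subsection{Laws satisfying the assumption}

Assumption \ref{ass} can be checked on the density, with no need to realize $X$ on the Wiener space. Let $X$ be centred, with unit variance and a finite fourth moment. If $\varrho$ has bounded variation, take $g=\varrho$ and $\alpha=1$. If $\varrho\in L^p$ for some $p>1$, and $\varrho$ is monotone on each interval of a finite partition of $\mathbb R$, take $g=\min(\varrho,h^{-1/2})$. Then $\TV(g)\le Ch^{-1/2}$ and $\int(\varrho-g)\le\|\varrho\|_p^p\,h^{(p-1)/2}$. This covers all Beta and Gamma laws, once centred and normalized.

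\subsection{Normal convergence}

Suppose that the $\A^{(n)}$ have vanishing diagonal, that $\tr[(\A^{(n)})^2]=1/2$, and that their spectral radii $r_n$ tend to $0$. Then $\tau(\A^{(n)})\le r_n^2\to0$, and it is classical that $Q_{\A^{(n)}}$ converges in law to $\mathcal N(0,1)$ \cite{Rotar}. Choosing the indices one at a time gives $k!\,\R_k(\A^{(n)})\ge\prod_{j=0}^{k-1}(1/2-jr_n^2)$ for large $n$, and this tends to $2^{-k}$. The Corollary, whose proof uses only Assumption \ref{ass}, shows that the densities and all their derivatives converge uniformly to those of the standard Gaussian law. This recovers the smooth central limit theorem of \cite{HMPa}.

\begin{thebibliography}{HMP23b}

\bibitem[BC19]{BC} V.~Bally and L.~Caramellino. Total variation distance between stochastic polynomials and invariance principles. \emph{Ann. Probab.} 47 (2019), 3762--3811.

\bibitem[Bar98]{Barthe} F.~Barthe. On a reverse form of the Brascamp--Lieb inequality. \emph{Invent. Math.} 134 (1998), 335--361.

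\bibitem[BG96]{BG} V.~Bentkus and F.~G\"otze. Optimal rates of convergence in the CLT for quadratic forms. \emph{Ann. Probab.} 24 (1996), 466--490.

\bibitem[BCG14]{BCG} S.~G.~Bobkov, G.~P.~Chistyakov and F.~G\"otze. Fisher information and the central limit theorem. \emph{Probab. Theory Related Fields} 159 (2014), 1--59.

\bibitem[BH91]{BH} N.~Bouleau and F.~Hirsch. \emph{Dirichlet Forms and Analysis on Wiener Space}. De Gruyter, 1991.

\bibitem[CW01]{CW} A.~Carbery and J.~Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. \emph{Math. Res. Lett.} 8 (2001), 233--248.

\bibitem[G\"ot79]{Gotze} F.~G\"otze. Asymptotic expansions for bivariate von Mises functionals. \emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 333--355.

\bibitem[HMP23a]{HMPa} R.~Herry, D.~Malicet and G.~Poly. Regularity of laws via Dirichlet forms -- Application to quadratic forms in independent and identically distributed random variables. arXiv:2303.09488.

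\bibitem[HMP23b]{HMPb} R.~Herry, D.~Malicet and G.~Poly. Superconvergence phenomenon in Wiener chaoses. arXiv:2303.02628.

\bibitem[Kos25]{Kosov} E.~Kosov. Oscillatory integrals with polynomial phase and regularity of distributions. arXiv:2511.02679.

\bibitem[MOO10]{MOO} E.~Mossel, R.~O'Donnell and K.~Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. \emph{Ann. of Math.} 171 (2010), 295--341.

\bibitem[NP13]{NP13} I.~Nourdin and G.~Poly. Convergence in total variation on Wiener chaos. \emph{Stochastic Process. Appl.} 123 (2013), 651--674.

\bibitem[NP15]{NP15} I.~Nourdin and G.~Poly. An invariance principle under the total variation distance. \emph{Stochastic Process. Appl.} 125 (2015), 2190--2205.

\bibitem[Rot79]{Rotar} V.~I.~Rotar'. Limit theorems for polylinear forms. \emph{J. Multivariate Anal.} 9 (1979), 511--530.

\end{thebibliography}
\end{document}
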